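# Field theories on 2-complexes and the size of restricted Burnside groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R(d,p)$ be the largest finite $d$-generator group of prime exponent $p\ge5$. We prove that for large $d$ its nilpotency class is at least $\frac14(p-1)(p-3)\,d-O(p^4)$. This replaces the coefficient $2$ in Razmyslov's bound $2d-1$ by one quadratic in $p$. We also prove that $\log|R(d,p)|$ grows at least like $\Phi^d$, for an explicit $\Phi=\Phi(p)$ with $\log\Phi\sim 7\zeta(3)p^2/16\pi^2$. The groups are generated by generic automorphisms in the mod $p$ tensor categories of Gelfand and Kazhdan. Long commutators survive because the associated field theory on 2-complexes is nonzero on the torus.

## 1 Introduction

By Kostrikin's theorem [13] there is a largest finite group $R(d,p)$ with $d$ generators and prime exponent $p$. The quantitative form of the restricted Burnside problem asks for its order and its nilpotency class $c(d,p)$. For $p\ge5$ the published bounds are far apart; see the survey [18] and Problem 15.41 of [12], which asks whether the class is linear in $d$.

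Lower bounds come from examples, and examples of large class are scarce. Nonsolvable locally finite groups of exponent 5 were found by Bachmuth, Mochizuki and Walkup [2]. Razmyslov [16] treated all $p\ge5$, and his construction gives $c(d,p)\ge2d-1$. Adian and Repin [1] showed that $c(2,p)$ is at least exponential in $p$, but this does not affect the rate of growth in $d$. In the other direction $c(d,5)\le6d$ [11]. We know of no published improvement of Razmyslov's coefficient. For the order, any non-nilpotent variety supplies an independent commutator for each set of generators, so $\log_p|R(d,p)|\ge2^d-1$.

The question considered here is how these two rates depend on $p$. Put
$$\kappa=\frac{(p-1)(p-3)}4,\qquad \Phi=\prod_{i=1}^{\lfloor (p-1)/4\rfloor}\ \prod_{j=1}^{p+1-4i}2\cos\frac{\pi(p+2-4i-2j)}{2p}.$$
We show (4.1, 5.1) that
$$c(d,p)\ge\kappa(d-\kappa+1)+1\quad(d\ge\kappa),\qquad\qquad \liminf_{d\to\infty}\bigl(\log_p|R(d,p)|\bigr)^{1/d}\ge\Phi .$$
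The first few cases are:

| $p$ | $c(d,p)$ is at least | $\Phi$ exceeds |
|---|---|---|
| 5 | $2d-1$ | 3.6 |
| 7 | $6d-29$ | 9.2 |
| 11 | $20d-379$ | 449 |
| 13 | $30d-869$ | 8350 |

In particular there is no bound $c(d,p)\le a(p)d+b(p)$ with $a(p)=o(p^2)$, and no bound $\log|R(d,p)|\le b(p)a(p)^d$ with $\log a(p)=o(p^2)$, whatever the function $b$. These are lower bounds only. We do not determine either rate of growth, and we do not claim the constants are sharp.

Section 2 sets up linear algebra with coefficients in a tensor category, and recalls the categories we need. Their natural object has both a vanishing exterior power and a vanishing symmetric power, and this forces $p$th powers to be scalars (2.3). Trace identities of this kind go back to Razmyslov [17].

Section 3 concerns the generic automorphism of such a category, with its integral and delta function. The numbers $\int\delta(w_1)\cdots\delta(w_j)$ attached to group presentations are a form of Quinn's invariants of 2-complexes [15], studied by Bobtcheva [3]. The main formula (3.2) is
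$$\delta([x,y])=N\,\delta(x)\,\delta(y),$$
where $N\neq0$ is the invariant of the torus. A version integrated over $y$ was derived in [3] from a conjecture based on machine computation. We prove the formula directly, and no topological invariance is used.

Section 4 gives the bound on the class. A commutator of $\kappa$ conjugates of $x$ detects $\delta(x)$, and the formula shows that it stays nontrivial when $x$ is replaced by a long commutator. Section 5 gives the bound on the order, using symplectic categories and the method of Razmyslov and Zubrilin for absorbing traces [17, 19].

## 2 Linear algebra in the mod $p$ categories

This section fixes notation and collects the known facts we use. Throughout, $k$ is an algebraically closed field of characteristic $p\ge5$. Group commutators are $[a,b]=aba^{-1}b^{-1}$, and iterated commutators are nested to the left.

### 2.1 Coefficients

Suppose $\mathcal C$ is a symmetric fusion category over $k$. Its simple objects have nonzero dimension in $k$, and a tensor product of nonzero morphisms is nonzero.

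Let $K$ be a commutative algebra in $\mathcal C$. A *$K$-morphism* $X\to Y$ is a morphism $X\to Y\otimes K$. These are the maps between free $K$-modules, so they form a rigid symmetric category. A *$K$-point* of $Y$ is a $K$-morphism $\mathbf 1\to Y$, and a *scalar* is an element of the commutative ring $\hom(\mathbf 1,K)$. The $K$-endomorphisms of $X$ are the $K$-points of $X\otimes X^*$. They form an ordinary $k$-algebra, and their traces are scalars.

The *coefficients* of a $K$-morphism are the image of the adjoint morphism $Y^*\otimes X\to K$. If two $K$-morphisms have coefficients in ideals $I$ and $J$, then their composition and tensor product have coefficients in $IJ$. It follows that the automorphisms congruent to 1 modulo a nilpotent ideal form a nilpotent group.

### 2.2 The categories

Let $G$ be $SL_n$, or $Sp_n$ with $n$ even, where $2\le n\le(p-1)/2$. From now on $\mathcal C$ is the category of tilting $G$-modules modulo negligible morphisms. Write $V$ for the natural object, $E=V\otimes V^*$ for its endomorphism algebra, and $\mathfrak g\subset E$ for the Lie algebra. We use the following facts.

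1. $\mathcal C$ is a symmetric fusion category. Its simple objects are indexed by the dominant weights $\lambda$ in the alcove $\langle\lambda+\rho,\alpha^\vee\rangle<p$. In particular $V$ is simple, and $\mathfrak g$ is a simple self-dual summand of $E$. See [8, 9].

2. Passing from tilting modules to $\mathcal C$ defines a homomorphism from the character ring of $G$ to the Grothendieck ring of $\mathcal C$. It takes the Weyl character of $\lambda$ to $(-1)^{\ell(w)}[X_\mu]$ if $\lambda=w\cdot\mu$, with $\mu$ in the alcove and $w$ in the affine Weyl group. If there is no such $\mu$ the image is zero. See [9].

3. Let $\mathrm{Ver}_p$ be the category obtained from $SL_2$, with simple objects $L_1=\mathbf 1,\dots,L_{p-1}$. Restriction to a principal $SL_2$ gives a symmetric tensor functor $F:\mathcal C\to\mathrm{Ver}_p$ with $F(V)=L_n$. It is exact and faithful, and it preserves symmetric powers and the Frobenius–Perron dimension $\operatorname{FPdim}$. See [14, 4.3] and [4].

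4. For $2\le a\le p-1$ we have $S^iL_a=0$ if $i>p-a$. For $i\le p-a$, $\operatorname{FPdim}S^iL_a$ is the symmetric Gaussian binomial coefficient $\binom{i+a-1}{a-1}_q$, where $q=e^{\pi\sqrt{-1}/p}$. See [7, Propositions 2.4 and 6.1].

Symmetric powers here are coinvariants of the symmetric group. Thus an $i$-fold product of a morphism $X\to K$ with itself factors through $S^iX$.

**2.2.1 Lemma.** *Put $t=(n-1)(p-n-1)$ for $SL_n$, and $t=\frac n2(p-n-1)$ for $Sp_n$. Then $S^t\mathfrak g$ is invertible and $S^i\mathfrak g=0$ for $i>t$. For $Sp_n$ with $n=2\lfloor(p-1)/4\rfloor$, the symmetric algebra of $\mathfrak g$ has Frobenius–Perron dimension $\Phi$.*

*Proof.* Since $2n-1<p$, the Clebsch–Gordan rule gives
$$F(\mathfrak g)=L_3\oplus L_5\oplus\dots\oplus L_{2n-1}\quad\text{or}\quad L_3\oplus L_7\oplus\dots\oplus L_{2n-1}$$
in the two cases. In both, $t$ is the sum of $b=p-a$ over the summands $L_a$.

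Quantum integers satisfy $[j]_q=[p-j]_q$, so (4) reads $\operatorname{FPdim}S^iL_a=\binom bi_q$. This is 1 for $i=b$, so the last nonzero symmetric power of $L_a$ is invertible. The $q$-binomial theorem gives
$$\sum_i\binom bi_q=\prod_{j=1}^b(1+q^{b+1-2j})=\prod_{j=1}^b2\cos\frac{\pi(b+1-2j)}{2p}.$$
The lemma follows because symmetric algebras take direct sums to tensor products. ∎

### 2.3 Power identities

Suppose $\phi$ is a $K$-endomorphism of $V$. For $i<p$ let $e_i(\phi)$ and $h_i(\phi)$ be its traces on $\Lambda^iV$ and $S^iV$. Expanding the antisymmetrizer and symmetrizer expresses these in the $\operatorname{tr}\phi^j$ by Newton's usual formulas. Put
$$P_\phi(T)=\sum_{i=0}^n(-1)^ie_i(\phi)T^{n-i}.$$
When $G=Sp_n$ we write $\phi^*$ for the symplectic adjoint, so the $K$-points of $\mathfrak g$ are the $\phi$ with $\phi^*=-\phi$.

**Lemma.**

1. *$\phi^p$ is a scalar.*
2. *If $G=Sp_n$ and $\phi^*=-\phi$, then $\phi^{p-1}=0$.*
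3. *If $a,b$ are scalars, then $P_{a\phi+b}(aT+b)=a^nP_\phi(T)$.*

*Proof.* The antisymmetrizer vanishes on $V^{\otimes(n+1)}$. Compose it with $\phi^{\otimes n}\otimes1$, take the trace over the first $n$ factors, and divide by $n!$. The result is the Cayley–Hamilton identity $P_\phi(\phi)=0$.

We have $e_i=0$ for $n<i<p$. By 2.2(3) and (4) we also have $h_i=0$ for $p-n<i<p$. Put $Q(T)=\sum_{i=0}^{p-n}h_iT^{p-n-i}$. The relations $\sum_i(-1)^ie_ih_{j-i}=0$ for $0<j<p$ then give
$$P_\phi(T)\,Q(T)=T^p+(-1)^ne_nh_{p-n}.$$
This proves (1).

In (2) the odd powers of $\phi$ have trace zero, so $h_i=0$ for odd $i$. In particular $h_{p-n}=0$. Thus $T$ divides $Q$, and $P_\phi$ divides $T^{p-1}$.

Both sides of (3) are universal polynomials in $a,b,T$ and $\operatorname{tr}\phi,\dots,\operatorname{tr}\phi^n$, given that $\operatorname{tr}1=n$. They agree on diagonal $n\times n$ matrices over $k$. These traces are algebraically independent there since $n<p$, so the polynomials are equal. ∎

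## 3 The delta function

In this section and the next, $G=SL_n$ with $n=(p-1)/2$. The number $t$ of 2.2.1 is then $n(n-1)=\kappa$. We define the generic automorphism in 3.1, and in 3.2 locate its delta function in the augmentation filtration.

### 3.1 The generic automorphism

Let $A=\bigoplus X^*\otimes X$, summed over the simple objects of $\mathcal C$. This is the function algebra of Deligne's fundamental group [6, §8]. Morphisms $A\to Y$ correspond to natural transformations $X\to X\otimes Y$, and the identity of $A$ gives natural $A$-endomorphisms $x_X$ of all objects $X$. The rule $x_{X\otimes Y}=x_X\otimes x_Y$ makes $A$ a commutative algebra. Each $x_X$ is invertible, with inverse the transpose of $x_{X^*}$.

Algebra maps $A\to K$ correspond to natural $K$-automorphisms that respect tensor products. In particular the identity automorphism gives an augmentation $\epsilon:A\to\mathbf 1$. Over $A^{\otimes m}$ there are $m$ independent copies $x_1,\dots,x_m$ of $x$. Any group word $w$ in them defines an algebra map $A\to A^{\otimes m}$, which we write as a substitution $f\mapsto f(w)$.

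Define $\int:A\to\mathbf 1$ by requiring $\int x_X$ to be the projection of $X$ onto its trivial isotypic summand. Applying this to $X\otimes Y^*$, with $X$ and $Y$ simple, gives Schur orthogonality:
$$\int x_X\otimes x_Y^{-1}=\begin{cases}(\dim X)^{-1}\cdot(\text{the symmetry of }X\otimes X)&\text{if }X=Y,\\0&\text{if }X\not\cong Y.\end{cases}\tag{3.1.1}$$
Put $\chi_X=\operatorname{tr}x_X$.

Central characters grade $\mathcal C$ and $A$ by $\mathbb Z/n$. Let $\mathcal C_0$ and $O$ be the parts of degree zero, and let $\mathfrak m\subset O$ be the kernel of $\epsilon$. This ideal is the sum of the coefficients of the $x_X-1$ for $X$ in $\mathcal C_0$. Substitutions carry $O$ into $O^{\otimes m}$. Finally define
$$\delta=\sum(\dim X)\,\chi_X\ \in\ \hom(\mathbf 1,O),$$
where the sum is over the simple objects of $\mathcal C_0$.

### 3.2 The torus formula

**Proposition.**

1. *$\mathfrak m^{\kappa+1}=0$, and $\mathfrak m^\kappa$ is the copy of $\mathbf 1$ spanned by $\delta$.*
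2. *$\delta([x,y])=N\,\delta(x)\delta(y)$, where $N=\frac1n\binom{p-1}{n-1}$ is nonzero in $k$.*

**3.2.1 Example.** If $p=5$ then $\mathcal C_0$ has simple objects $\mathbf 1$ and $\mathfrak g$, with $\mathfrak g\otimes\mathfrak g=\mathbf 1\oplus\mathfrak g$. The augmentation filtration of $O$ has layers $\mathbf 1,\mathfrak g,\mathbf 1$. The last is spanned by $\delta=1+3\chi_{\mathfrak g}$, and $N=2$.

The proof uses two lemmas.

**3.2.2 Lemma.** *We have $x_V=s(1+u)$, where $s$ is an invertible scalar of $A$ and $u$ is an $O$-point of $\mathfrak g$. The coefficients of $u$ generate $\mathfrak m$, and $\mathfrak m^{\kappa+1}=0$.*

*Proof.* Use $E=\mathbf 1\oplus\mathfrak g$ to write $x_V=s+x'$, with $s=\chi_V/n$. The coefficients of $x'$ are a quotient of $\mathfrak g^*$, so $x'$ is nilpotent by 2.2.1. It commutes with the automorphism $x_V$, so $s$ is invertible. Both $s$ and $x'$ have degree 1, and $\epsilon(x')=0$. Therefore $u=s^{-1}x'$ has coefficients in $\mathfrak m$.

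Let $I\subset\mathfrak m$ be the ideal of $O$ that they generate. Since $x_E$ is conjugation by $1+u$, we have $x_X\equiv1$ modulo $I$ for each summand $X$ of a tensor power of $E$.

These summands include all simple objects of $\mathcal C_0$. Such an object is a summand of a product of exterior powers of $V$, hence of $V^{\otimes j}$ with $n\mid j$. And $V^{\otimes j}$ is a summand of $E^{\otimes j}$, because $\mathbf 1=\Lambda^nV^*$ is a summand of $(V^*)^{\otimes n}$. Thus $I=\mathfrak m$. The last assertion follows from $S^{\kappa+1}\mathfrak g^*=0$. ∎

**3.2.3 Lemma.** *$\mathfrak m^\kappa\ne0$.*

*Proof.* The discriminant of $P_u$ is a polynomial in the $e_i(u)$, homogeneous of weight $n(n-1)=\kappa$ when $e_i$ has weight $i$. Since $e_i(u)$ lies in $\mathfrak m^i$, the discriminant lies in $\mathfrak m^\kappa$. By Lemma 2.3(3) it is a unit multiple of the discriminant of $P_{x_V}$. We show that the latter has nonzero integral.

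Compose the homomorphism of 2.2(2) with $X\mapsto\chi_X$. This takes the $i$th elementary symmetric function of the torus coordinates $t_1,\dots,t_n$ to $e_i(x_V)$. Since $\prod t_i=1$, the discriminant of $P_{x_V}$ is, up to sign, the image of
$$D=\prod_{i\ne j}(1-t_i/t_j).$$
The integral of this image is the multiplicity of $\mathbf 1$ in the class of $D$, reduced mod $p$.

Write weights with coordinates summing to zero. A Weyl character occurring in $D$ has highest weight $\lambda\le2\rho$, so $|\lambda_i|\le n-1$. By 2.2(2) it contributes to the multiplicity of $\mathbf 1$ only if
$$\lambda+\rho=\sigma\rho+p\mu$$
for a permutation $\sigma$ and an integer vector $\mu$. But then $|p\mu_i|\le2(n-1)<p$, so $\mu=0$. As $\lambda$ is dominant this forces $\lambda=0$.

The multiplicity is therefore the classical one. By Weyl's integration formula it is the constant term of $D^2$ divided by $n!$. Dyson's identity [10] says that this constant term is $(2n)!/2^n$. So the multiplicity is
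$$\frac{(2n)!}{2^n\,n!}=1\cdot3\cdots(p-2),$$
which is prime to $p$. ∎

*Proof of the Proposition.* By (3.1.1), multiplication followed by $\int$ is a nondegenerate pairing on $O$. Hence $\mathfrak m^\perp\cong(O/\mathfrak m)^*\cong\mathbf 1$.

The same formula gives $\int\delta\,x_X=1_X$ for simple $X$ in $\mathcal C_0$, and in particular $\int\delta=1$. Thus $\int\delta\,(x_X-1)=0$, so $\delta$ spans $\mathfrak m^\perp$. By the two lemmas $\mathfrak m^\kappa$ is a nonzero subobject of $\mathfrak m^\perp$. This proves (1).

The commutator $[x,y]$ is the identity if either variable is. So the substitution $f\mapsto f([x,y])$ takes $\mathfrak m$ into $\mathfrak m\otimes\mathfrak m$, and hence takes $\mathfrak m^\kappa$ into $\mathfrak m^\kappa\otimes\mathfrak m^\kappa$. By (1),
$$\delta([x,y])=c\,\delta(x)\delta(y)$$
for some $c\in k$. Integrating shows that $c=\iint\delta([x,y])$, the invariant of the torus.

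We evaluate this as Frobenius did for finite groups. For simple $X$, (3.1.1) shows that the integral of $x_Xy_Xx_X^{-1}$ over $x$ is the scalar $\chi_X(y)/\dim X$. Therefore
$$\iint\chi_X([x,y])=\frac1{\dim X}\int\chi_X(y)\chi_X(y^{-1})=\frac1{\dim X},$$
and $c$ is the number of simple objects of $\mathcal C_0$.

Weights in the alcove correspond to sequences $(a_0,\dots,a_{n-1})$ of positive integers with sum $p$, where $a_i=\langle\lambda+\rho,\alpha_i^\vee\rangle$ for $i\ge1$. There are $\binom{p-1}{n-1}$ of these. The central character is $\sum i(a_i-1)$ mod $n$. A cyclic shift changes it by $p$, which is prime to $n$, so all central characters occur equally often. Thus $c=N$. This is nonzero because $\binom{p-1}{n-1}\equiv\pm1$ mod $p$. ∎

## 4 The nilpotency class

Here we turn the torus formula into a statement about finite groups. The notation of Section 3 remains in force.

### 4.1 The bound

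**Theorem.** *If $p\ge5$, $\kappa=(p-1)(p-3)/4$ and $d\ge\kappa$, then $R(d,p)$ has class at least $\kappa(d-\kappa+1)+1$.*

**4.1.1 The groups.** Consider the group of $A^{\otimes d}$-automorphisms of $V$ modulo invertible scalars. Let $\Gamma_d$ be the subgroup generated by the $d$ independent copies of $x_V$.

By Lemma 2.3(1) every element of $\Gamma_d$ has order dividing $p$. By 3.2.2 the generators have representatives congruent to 1 modulo a nilpotent ideal, so $\Gamma_d$ is nilpotent. It is therefore finite, and is a quotient of $R(d,p)$.

The next lemma shows that a group word can detect $\delta$. Put
$$f(x;y_1,\dots,y_\kappa)=[\,y_1xy_1^{-1},\ \dots,\ y_\kappa xy_\kappa^{-1}\,].$$

**4.1.2 Lemma.** *For independent generic $x,y_1,\dots,y_\kappa$, the word $f$ acts on $V$ as*
$$1+\delta(x)\,b(y_1,\dots,y_\kappa),$$
*where $b$ is a nonzero $O^{\otimes\kappa}$-point of $\mathfrak g$. Moreover $b(1,y_2,\dots,y_\kappa)\ne0$.*

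*Proof.* Scalars cancel in commutators, so we may replace $x_V$ by $1+u$. Put $u_i=y_iuy_i^{-1}=(y_i)_{\mathfrak g}\,u$. We have
$$[1+a,1+a']=1+(aa'-a'a)(1+a)^{-1}(1+a')^{-1}.$$
Apply this repeatedly. Terms with more than $\kappa$ factors $u_i$ vanish, because $\mathfrak m^{\kappa+1}=0$ in the variable $x$. What remains is the iterated Lie bracket of the $u_i$:
$$f-1=\beta\circ Y\circ u^{\otimes\kappa}.$$
Here $M=\mathfrak g^{\otimes\kappa}$, the morphism $\beta:M\to\mathfrak g$ is the iterated bracket, and $Y=(y_1)_{\mathfrak g}\otimes\dots\otimes(y_\kappa)_{\mathfrak g}$. We examine the three factors.

The coefficients of $u^{\otimes\kappa}$ generate $\mathfrak m^\kappa$. By Proposition 3.2(1), $u^{\otimes\kappa}=\tau\otimes\delta$ for a nonzero morphism $\tau:\mathbf 1\to M$. This gives the stated form, with $b=\beta Y\tau$.

The Killing form of $\mathfrak g$ is $2n$ times the trace form, so is nonzero in $\mathcal C$. It is built from the bracket by composition and partial trace, so the bracket is also nonzero in $\mathcal C$. Since $\mathfrak g$ is simple the bracket is an epimorphism, and hence so is $\beta$.

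The morphism $M^*\otimes M\to O^{\otimes\kappa}$ adjoint to $Y$ is the inclusion of the summand $(\mathfrak g^*\otimes\mathfrak g)^{\otimes\kappa}$. The morphism $\mathfrak g^*\to O^{\otimes\kappa}$ adjoint to $b$ is this inclusion composed with $\beta^*\otimes\tau\neq0$. Therefore $b\ne0$.

Finally,
$$y_1^{-1}f(x;y_1,\dots,y_\kappa)\,y_1=f(x;1,y_1^{-1}y_2,\dots,y_1^{-1}y_\kappa).$$
So if $b$ vanished on setting $y_1=1$, it would vanish identically. ∎

*Proof of the Theorem.* Put $m=d-\kappa+1$, and name the generators of $\Gamma_d$ as $x_1,\dots,x_m,y_2,\dots,y_\kappa$. Let $w=[x_1,\dots,x_m]$, with $w=x_1$ if $m=1$. Proposition 3.2(2) and induction give
$$\delta(w)=N^{m-1}\delta(x_1)\cdots\delta(x_m).$$
Substitute $w$ for $x$ in 4.1.2. Then $f(w;1,y_2,\dots,y_\kappa)$ acts on $V$ as
$$1+N^{m-1}\,\delta(x_1)\cdots\delta(x_m)\;b(1,y_2,\dots,y_\kappa).$$
The factors in the second term are nonzero and have coefficients in different tensor factors of $O^{\otimes d}$. That term is therefore a nonzero point of $\mathfrak g$. So the automorphism is not a scalar, and is nontrivial in $\Gamma_d$.

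It remains to locate this element in the lower central series $\gamma_i=\gamma_i(\Gamma_d)$. The innermost commutator is
$$[w,\,y_2wy_2^{-1}]=[w,[y_2,w]]\in\gamma_{2m+1}.$$
Each of the other $\kappa-2$ entries lies in $\gamma_m$. Thus $\gamma_{\kappa m+1}\ne1$. ∎

## 5 The order

For the order we use a group of exponent $p$ together with a large cyclic module. This needs the stronger identity of Lemma 2.3(2), so we change categories. In this section $G=Sp_n$, with $n=2r$ and $r=\lfloor(p-1)/4\rfloor$. We write $\nu=r(p-2r-1)$ for the number $t$ of 2.2.1, and put $\Delta=\sum(\operatorname{FPdim}X)^2$, summed over the simple objects of $\mathcal C$.

### 5.1 The bound

**Theorem.** *If $p\ge5$, $m\ge0$ is even, and $d=m+2\nu$, then*
$$\log_p|R(d,p)|\ \ge\ \Phi^m/\Delta.$$

Since $|R(d,p)|$ increases with $d$, this implies the second inequality of the introduction.

**5.1.1 Generic skew elements.** Let $S$ be the symmetric algebra of $\mathfrak g^*$. By 2.2.1 it is an algebra in $\mathcal C$, and its ideal of positive degree is nilpotent. The inclusion $\mathfrak g^*\to S$ defines an $S$-point of $\mathfrak g$. Over $K=S^{\otimes(d-1)}$ there are $d-1$ independent copies of this point, which we name
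$$u,\qquad z_1,\dots,z_{2\nu-2},\qquad v_1,\dots,v_m.$$
Let $B$ be the unital $k$-algebra of $K$-endomorphisms of $V$ that they generate.

**5.1.2 Lemma.** *$\log_p|R(d,p)|\ge\dim_kB$.*

*Proof.* Consider the $K$-automorphisms $g$ of $V$ that satisfy $g^*g=1$ and are congruent to 1 modulo the ideal of positive degree. They form a nilpotent group. For such $g$ the element $(g-1)(g+1)^{-1}$ is skew, so Lemma 2.3(2) gives
$$1+g+\dots+g^{p-1}=(g-1)^{p-1}=0,$$
and in particular $g^p=1$.

Let $H$ be the subgroup generated by the Cayley transforms $(1+a)(1-a)^{-1}$ of the $d-1$ elements $a$ of 5.1.1. It is finite. Let $W$ be its $\mathbb F_p$-span, with $H$ acting by left multiplication. The displayed identity says that the finite group $W\rtimes H$ has exponent $p$. This group is generated by $H$ and $1\in W$, so it is a quotient of $R(d,p)$.

The $k$-span of $H$ is a finite-dimensional algebra, so it contains $(g+1)^{-1}$ for each $g\in H$. It therefore contains $B$, and $\dim_{\mathbb F_p}W\ge\dim_kB$. ∎

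Let $J\subset B$ be the span of the monomials of degree exactly $\nu$ in $u$. We show that $J$ is nonzero and absorbs traces.

**5.1.3 Lemma.** *Put $a_i=1+z_{2i-1}+z_{2i-1}z_{2i}$. Then the element*
$$\omega=u\,a_1\,u\,a_2\cdots a_{\nu-1}\,u$$
*of $J$ is nonzero.*

*Proof.* First we check that unit, inclusion and multiplication give a split epimorphism
$$\mathbf 1\oplus\mathfrak g\oplus(\mathfrak g\otimes\mathfrak g)\to E.$$
This can be done with $G$-modules. Let $\xi_\alpha,\xi^\alpha$ be dual bases of $\mathfrak g$ for the trace form. For any matrix $a$ we have $\sum\xi_\alpha a\xi^\alpha=\frac12(\operatorname{tr}a+a^*)$. If $a$ is self-adjoint and traceless, then $\xi^\alpha a+a\xi^\alpha$ is skew and
$$\sum\xi_\alpha(\xi^\alpha a+a\xi^\alpha)=\tfrac12(n+2)\,a.$$
As $n+2<p$, this gives a splitting over the complement of $\mathbf 1\oplus\mathfrak g$ in $E$. Dually, the morphism $E^*\to S\otimes S$ adjoint to $a_i$ is injective.

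Next, the alternating product $b_1c_1b_2\cdots c_{\nu-1}b_\nu$ of elements of $E$ defines a morphism
$$E^{\otimes\nu}\to E\otimes(E^*)^{\otimes(\nu-1)}.$$
This only permutes tensor factors $V$ and $V^*$, so is an isomorphism. The element $\omega$ is obtained from $u^{\otimes\nu}$ by applying this isomorphism and then the injections adjoint to the $a_i$. Finally $u^{\otimes\nu}\neq0$, since its coefficients are $S^\nu\mathfrak g^*$. ∎

**5.1.4 Lemma.** *If $a$ is a monomial in $v_1,\dots,v_m$, then $(\operatorname{tr}a)J\subset J$.*

*Proof.* Let $T\subset\mathfrak g^{\otimes\nu}$ be the subobject fixed by the symmetric group. It is dual to $S^\nu\mathfrak g^*$, so it is invertible. Since $K$ is commutative, $u^{\otimes\nu}$ is a $K$-point of $T$.

For a $K$-endomorphism $\phi$ of $\mathfrak g$ put
$$\partial\phi=\sum1\otimes\dots\otimes\phi\otimes\dots\otimes1,$$
acting on $\mathfrak g^{\otimes\nu}$. This commutes with permutations, so it acts on $T$, necessarily by a scalar. The scalar is obtained by applying to $\phi$ a fixed morphism $\mathfrak g\otimes\mathfrak g^*\to T\otimes T^*\cong\mathbf 1$. Since $\mathfrak g$ is simple, it equals $c\operatorname{tr}\phi$ for a constant $c$. Taking $\phi=1$ gives $c\,r(2r+1)=\nu$ in $k$, so $c=-1$.

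Now take $\phi(b)=ab+ba^*$. As a function of $a$, its trace is given by a morphism $E\to\mathbf 1$, so it is a multiple of $\operatorname{tr}a$. Taking $a=1$ shows that $\operatorname{tr}\phi=(n+1)\operatorname{tr}a$. Therefore
$$\partial\phi\circ u^{\otimes\nu}=-(n+1)(\operatorname{tr}a)\,u^{\otimes\nu}.$$

A monomial $\mu$ of degree $\nu$ in $u$ is the image of $u^{\otimes\nu}$ under a $K$-morphism $\mathfrak g^{\otimes\nu}\to E$. Apply that morphism to the last equation. The right side becomes $-(n+1)(\operatorname{tr}a)\mu$. The left side becomes the sum of the expressions obtained from $\mu$ by replacing one occurrence of $u$ with $au+ua^*$. Since $a^*$ is, up to sign, the reverse of $a$, this sum lies in $J$. The lemma follows because $n+1\ne0$ in $k$. ∎

*Proof of the Theorem.* Let $Z=\hom(\mathbf 1,S^{\otimes m})$ be the ring of scalars in the variables $v_i$. We claim that it is spanned by products of traces of monomials in these variables.

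Each multihomogeneous component of $S^{\otimes m}$ is a quotient of some $(E^*)^{\otimes j}$. By semisimplicity, a scalar in that component lifts to a morphism $\mathbf 1\to(E^*)^{\otimes j}$ in $\mathcal C$. This comes from a $G$-invariant multilinear function of $j$ matrices. The first fundamental theorem for $Sp_n$, which holds in every characteristic [5], says that invariant multilinear functions on $V$ are spanned by complete contractions with the symplectic form. On matrices these are, up to sign, products of traces of words in the matrices and their adjoints. Since $v_i^*=-v_i$, the claim follows.

By 5.1.4 we now have $Z\omega\subset B$. The element $\omega$ is nonzero, and its coefficients lie in the other tensor factors of $K$. So multiplication by $\omega$ is injective on $Z$, and $\dim B\ge\dim Z$.

Let $m_X$ be the multiplicity of the simple object $X$ in $S^{\otimes m/2}$. All objects of $\mathcal C$ are self-dual, so $\dim Z=\sum m_X^2$. By 2.2.1, $\sum m_X\operatorname{FPdim}X=\Phi^{m/2}$. The Cauchy–Schwarz inequality gives $\dim Z\ge\Phi^m/\Delta$, and 5.1.2 completes the proof. ∎

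### 5.2 Dependence on the prime

**Proposition.** *As $p\to\infty$, $\ \log\Phi\sim\dfrac{7\zeta(3)}{16\pi^2}\,p^2$.*

*Proof.* Put $\ell(s)=\log(2\cos(\pi s/2))$. Then $\log\Phi$ is a Riemann sum for $\ell(s)$ over the triangle $|s|<\beta<1$, with spacing $2/p$ in $s$ and $4/p$ in $\beta$. The singularities at the two corners are logarithmic and do not affect the limit. Hence
$$p^{-2}\log\Phi\ \longrightarrow\ \frac14\int_0^1(1-s)\,\ell(s)\,ds.$$
Substituting the Fourier series $\ell(s)=\sum_{j\ge1}(-1)^{j+1}\cos(j\pi s)/j$ evaluates the integral as
$$\frac2{\pi^2}\sum_{j\text{ odd}}j^{-3}=\frac{7\zeta(3)}{4\pi^2}.\qquad∎$$

## References

[1] S I Adian, N N Repin, *Lower bounds for the orders of maximal periodic groups of prime exponent*, Mat. Zametki 44 (1988) 161–176

[2] S Bachmuth, H Y Mochizuki, D Walkup, *A nonsolvable group of exponent 5*, Bull. Amer. Math. Soc. 76 (1970) 638–640

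[3] I Bobtcheva, *On Quinn's invariants of 2-dimensional CW-complexes*, arXiv:math/0012121

[4] K Coulembier, P Etingof, J Newton, *Finite symmetric algebras in tensor categories and Verlinde categories of algebraic groups*, arXiv:2502.10598

[5] C De Concini, C Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976) 330–354

[6] P Deligne, *Catégories tannakiennes*, from: "The Grothendieck Festschrift II", Birkhäuser (1990) 111–195

[7] P Etingof, V Ostrik, S Venkatesh, *Computations in symmetric fusion categories in characteristic p*, arXiv:1512.02309

[8] S Gelfand, D Kazhdan, *Examples of tensor categories*, Invent. Math. 109 (1992) 595–617

[9] G Georgiev, O Mathieu, *Fusion rings for modular representations of Chevalley groups*, Contemp. Math. 175 (1994) 89–100

[10] I J Good, *Short proof of a conjecture by Dyson*, J. Math. Phys. 11 (1970) 1884

[11] G Havas, M F Newman, M R Vaughan-Lee, *A nilpotent quotient algorithm for graded Lie rings*, J. Symbolic Comput. 9 (1990) 653–664

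[12] E I Khukhro, V D Mazurov (editors), *Unsolved problems in group theory: the Kourovka notebook*, arXiv:1401.0300

[13] A I Kostrikin, *Around Burnside*, Springer-Verlag (1990)

[14] V Ostrik, *On symmetric fusion categories in positive characteristic*, arXiv:1503.01492

[15] F Quinn, *Lectures on axiomatic topological quantum field theory*, from: "Geometry and quantum field theory", IAS/Park City Math. Series 1, Amer. Math. Soc. (1995)

[16] Yu P Razmyslov, *On Lie algebras satisfying the Engel condition*, Algebra i Logika 10 (1971) 33–44

[17] Yu P Razmyslov, *Identities of algebras and their representations*, Transl. Math. Monographs 138, Amer. Math. Soc. (1994)

[18] M Vaughan-Lee, E I Zel'manov, *Bounds in the restricted Burnside problem*, J. Austral. Math. Soc. Ser. A 67 (1999) 261–271

[19] K A Zubrilin, *Algebras satisfying Capelli identities*, Sb. Math. 186 (1995) 359–370
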